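\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*$^\circ$.}

\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Rep}{Rep}

\title{Gabriel's theorem for spaces of stability conditions}
\author{Claude}
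\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the components of finite type in spaces of stability conditions,
under the assumption that their hearts are rigid and monochromatic.
The only connected examples of rank at least two come from the derived category $\D(Q)$
of a Dynkin quiver $Q$ and from its Calabi-Yau-$N$ Ginzburg categories $\D(\Gamma_NQ)$.
No Calabi-Yau property is assumed.
Every other such category has infinitely many stable objects in a single class.
The case $N=3$ gives a new proof that $2$-finite quivers are mutation equivalent to Dynkin quivers.

\medskip\noindent
\emph{Key words:} space of stability conditions, exchange graph, Calabi-Yau categories,
Dynkin quivers, finite type classification
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overall}
Let $Q$ be a Dynkin quiver.
Qiu \cite{Q} studied the spaces of stability conditions on the bounded derived category $\D(Q)$
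and on the finite-dimensional derived categories $\D(\Gamma_NQ)$
of the Calabi-Yau-$N$ Ginzburg algebras, $N\geq2$.
His method rests on a finiteness property \cite[Assumption~3.1]{Q}
of a connected component $\EG_0$ of the exchange graph:
each of its hearts is finite and has finitely many torsion pairs.
We then say that $\EG_0$ is of \emph{finite type}.
Qiu and Woolf \cite{QW} later showed that this property alone produces
a contractible component of the space of stability conditions.
It is natural to ask which categories have it.

We answer this question for the categories in which tilting behaves like quiver mutation.
Following King and Qiu \cite{KQ}, a heart is \emph{rigid} if its simples have no self-extensions,
and \emph{monochromatic} if $\Hom^\bullet(S,T)$ lives in at most one degree
for any two distinct simples $S$ and $T$.
We call $\EG_0$ \emph{non-degenerate} if all of its hearts are finite, rigid and monochromatic.
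For the Calabi-Yau-$3$ category of a quiver with potential,
this is non-degeneracy in the sense of Derksen, Weyman and Zelevinsky \cite{DWZ}.
It also holds for the principal components of $\D(Q)$ and $\D(\Gamma_NQ)$
for every acyclic quiver $Q$ (cf.\ \cite{KQ}),
where for $N\geq3$ tilting is the coloured quiver mutation of Buan and Thomas \cite{BT}.

Throughout, $\kk$ is an algebraically closed field of characteristic different from $2$, $3$ and $5$.
The restriction on the characteristic is used only for $N=2$.

\begin{theorem}\label{thm:main}
Let $\D$ be a connected, Hom-finite, algebraic triangulated category over $\kk$.
Let $\EG_0$ be a non-degenerate component of its exchange graph, whose hearts have $n\geq2$ simples.
The following are equivalent.
\begin{enumerate}
\item $\EG_0$ is of finite type.
\item For every stability condition whose heart $\h$ is in $\EG_0$,
each class in $K(\D)$ contains only finitely many stable objects of $\h$.
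\item For some Dynkin quiver $Q$, there is a triangle equivalence from $\D$ to $\D(Q)$,
or to $\D(\Gamma_NQ)$ with $N\geq2$, which takes $\EG_0$ to the principal component.
\end{enumerate}
They imply the following condition, and are equivalent to it if the simples are not $2$-spherical.
\begin{enumerate}[resume]
\item $\dim\Ext^1(S,T)\leq1$ for all simples $S,T$ of every heart in $\EG_0$.
\end{enumerate}
\end{theorem}

So the categories of \cite{Q} are exactly the non-degenerate ones to which its method applies.
Note that $\D$ is not assumed to be smooth, proper or Calabi-Yau, or to come from a quiver.
The number $N$ is produced by the proof.

The closest earlier results concern $N=3$.
There, $4^\circ\Rightarrow3^\circ$ corresponds to the skew-symmetric case of
the finite type classification of Fomin and Zelevinsky \cite{FZ}.
For finite-dimensional Jacobian algebras of non-degenerate quivers with potential,
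Haerizadeh and Yurikusa \cite{HY1,HY2} showed that the analogues of $1^\circ$ and $2^\circ$
hold exactly in Dynkin type, building on the combinatorial classifications of quivers.
For other $N$, the results known to us start from a category attached to a quiver.
Adachi, Mizuno and Yang \cite{AMY} showed that $\Gamma_NQ$ is silting-discrete only when $Q$ is Dynkin,
Torkildsen \cite{T} determined when an acyclic quiver has a finite coloured mutation class,
and Fushimi \cite{F} classified the silting-discrete graded path algebras of acyclic quivers.
In Theorem~\ref{thm:main} the main task is to find the quiver.
We do this by one argument for $\D(Q)$ and all $N\geq3$, which does not use \cite{FZ}.

We do not classify the degenerate components of finite type.
They exist (Example~\ref{ex:discrete}), so non-degeneracy cannot be dropped from $1^\circ\Rightarrow3^\circ$.
Nor do we prove $2^\circ\Rightarrow1^\circ$ for them.
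That implication is a derived form of the second brick-Brauer-Thrall conjecture,
which is open (see \cite{MP}).

\subsection{Contents}
The background is in \S~\ref{sec:pre}.

In \S~\ref{sec:stable}, we construct families of stable objects from Euclidean subquivers
and deduce $3^\circ\Rightarrow1^\circ\Rightarrow2^\circ\Rightarrow4^\circ$ (Corollary~\ref{cor:easy}).

In \S~\ref{sec:CY}, we show (Proposition~\ref{pp:N}) that $4^\circ$ forces the simples
to be all exceptional or all $N$-spherical.

In \S~\ref{sec:tree}, which is the main step, we tilt to a heart whose graph is a tree
(Proposition~\ref{pp:tree}).
First we move all the morphisms out of a chosen simple into degree one.
Then we show that such a simple lies on no cycle.

In \S~\ref{sec:class}, we show that the tree is Dynkin and determines the category,
which proves Theorem~\ref{thm:main}.
In \S~\ref{sec:app}, we give two consequences and two examples.

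\section{Preliminaries}\label{sec:pre}

\subsection{Hearts and exchange graphs}
Let $\D$ be as in Theorem~\ref{thm:main}.
Here \emph{connected} means that $\D$ is not a product of two non-zero triangulated categories,
and \emph{algebraic} means that it has a dg enhancement.
We write $\Hom^i(X,Y)=\Ext^i(X,Y)=\Hom(X,Y[i])$.
Two objects are \emph{orthogonal} if $\Hom^\bullet$ vanishes between them in both directions.
An object $X$ is a \emph{brick} if $\Hom(X,X)=\kk$.
It is \emph{exceptional} if $\Hom^\bullet(X,X)=\kk$,
and we call it \emph{$N$-spherical} if $\Hom^\bullet(X,X)=\kk\oplus\kk[-N]$.

A heart always means the heart of a bounded t-structure.
It is \emph{finite} if it has finite length and its set $\Sim\h$ of simples is finite.
Hearts are ordered as in \cite{KQ}, so that $\h<\h[1]$.
By \cite{HRS}, the hearts $\h'$ with $\h\leq\h'\leq\h[1]$ correspond bijectively to the torsion pairs in $\h$.
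For such a heart, $\h\cap\h'$ is a torsion class in $\h$ and a torsion-free class in $\h'$.

A rigid simple $S$ of a finite heart $\h$ defines
a simple forward tilt $\h^\sharp_S$ and a simple backward tilt $\h^\flat_S$.
The former satisfies $\h\cap\h^\sharp_S=\{M\in\h\mid\Hom(M,S)=0\}$.

\begin{proposition}[{\cite[\S~5]{KQ}}]\label{pp:tilt}
The hearts $\h^\sharp_S$ and $\h^\flat_S$ are finite.
The simples of $\h^\sharp_S$ are $S[1]$ and the objects $X^\sharp$,
and those of $\h^\flat_S$ are $S[-1]$ and the objects $X^\flat$.
Here $X$ runs through $\Sim\h-\{S\}$ and
\begin{gather*}
0\to\Ext^1(X,S)^*\otimes S\to X^\sharp\to X\to0,\\
0\to X\to X^\flat\to\Ext^1(S,X)\otimes S\to0
\end{gather*}
are the universal extensions in $\h$.
\end{proposition}

In particular, the forward tilt leaves $X$ unchanged if $\Ext^1(X,S)=0$,
and the backward tilt does so if $\Ext^1(S,X)=0$.

The \emph{exchange graph} has the hearts as vertices and the simple forward tilts as edges.
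From now on $\EG_0$ is a non-degenerate component of it.
The \emph{graph} $G(\h)$ of a finite heart has vertex set $\Sim\h$,
two simples being adjacent if they are distinct and not orthogonal.
The simples generate $\D$, so $G(\h)$ is connected if and only if $\D$ is.

We call a sequence of simple forward tilts starting at a heart $\A$ \emph{green}
if each simple at which we tilt lies in $\A$.
The next lemma is standard; compare \cite{DIJ} for module categories.

\begin{lemma}\label{lem:green}
Suppose that $\A\in\EG_0$ has finitely many torsion pairs.
\begin{enumerate}
\item Every simple of every heart in a green sequence lies in $\A$ or in $\A[1]$.
\item There is no infinite green sequence.
\item Every brick $M\in\A$ is simple in the last heart of some green sequence.
\end{enumerate}
The dual statements hold for backward tilts at objects of $\A$.
\end{lemma}

\begin{proof}
Let $\A\leq\h\leq\A[1]$ and let $S$ be a rigid simple of $\h$.
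By \cite[Lemma~3.8]{KQ}, $S$ lies in $\A$ or in $\A[1]$, and in the first case $\h^\sharp_S\leq\A[1]$.
So a green sequence is a strictly increasing sequence of hearts between $\A$ and $\A[1]$.
This gives $1^\circ$ and $2^\circ$.

For $3^\circ$, suppose that a green sequence ends at a heart $\h$ which contains $M$,
and that $M$ is not simple in $\h$.
Choose a simple subobject $S$ of $M$ in $\h$.
It lies in $\A$, since $\A\cap\h$ is closed under subobjects in $\h$.
As $M$ is a brick, $\Hom(M,S)=0$, and so $M\in\h^\sharp_S$.
Thus the sequence can be prolonged, keeping $M$ in the heart, until $M$ is simple.
This happens eventually by $2^\circ$.
\end{proof}

\subsection{Stability conditions}
A stability condition with a given finite heart $\h$ amounts to a choice of
central charges $Z(S)$ in the (half-closed) upper half-plane, one for each simple $S$ \cite{B}.
A non-zero object of $\h$ is stable if all of its proper non-zero subobjects have smaller phase.
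Stable objects are counted up to isomorphism.

\subsection{Subsets of simples}\label{sec:sub}
For $\Sigma\subset\Sim\h$, let $\h_\Sigma$ be the Serre subcategory generated by $\Sigma$.
It is a finite heart in the triangulated subcategory $\D_\Sigma$ generated by $\Sigma$.
Tilt $\h$ at some $S\in\Sigma$.
By Proposition~\ref{pp:tilt}, the simples which replace those in $\Sigma$ lie in $\D_\Sigma$,
and they are the simples of the corresponding tilt of $\h_\Sigma$.
We keep the name $\Sigma$ for this new set.
In this way every sequence of simple tilts of $\h_\Sigma$ lifts to one of $\h$,
which we call \emph{tilting inside $\Sigma$}.
It does not change the simples that are orthogonal to $\D_\Sigma$.

It follows that the component of $\h_\Sigma$ in the exchange graph of $\D_\Sigma$ is non-degenerate.
It inherits condition $4^\circ$ of Theorem~\ref{thm:main} from $\EG_0$.
It also inherits $2^\circ$, because a stable object of a Serre subcategory stays stable
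however the central charge is extended to the other simples.

\subsection{The Dynkin categories}\label{sec:dynkin}
The principal components of $\D(Q)$ and $\D(\Gamma_NQ)$ are those containing the canonical hearts,
whose simples $S_i$ are indexed by the vertices of $Q$.
Our convention is that an arrow $i\to j$ gives a class in $\Ext^1(S_i,S_j)$.
In $\D(Q)$, these classes and the identities form a basis of the Ext-algebra of the simples.
In $\D(\Gamma_NQ)$ we must add their duals under the Calabi-Yau-$N$ pairing (cf.\ \cite{KQ}).

\begin{theorem}[{\cite[\S~4 and \S~5.1]{Q}}]\label{thm:Q}
If $Q$ is Dynkin and $N\geq2$,
then the principal components of $\D(Q)$ and $\D(\Gamma_NQ)$ are of finite type.
\end{theorem}

\subsection{Twisted complexes}\label{sec:tw}
For a finite heart $\h$, put $B(\h)=\bigoplus_{S,T\in\Sim\h}\Hom^\bullet(S,T)$.
The enhancement gives $B(\h)$ a minimal, strictly unital $A_\infty$-structure $(m_r)_{r\geq2}$.
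Thus, for $r\geq3$, the operation $m_r$ vanishes whenever one of its arguments is an identity.
Since the simples generate $\D$, it is equivalent to the homotopy category of
twisted complexes over this $A_\infty$-category (see \cite[Chapter~I]{S}).

\section{Families of stable objects}\label{sec:stable}

\begin{definition}
An \emph{unobstructed quiver} in a finite heart $\h$ is an acyclic quiver $Q$ such that
\begin{itemize}
\item its vertices are distinct simples of $\h$,
and its arrows $S\to T$ are linearly independent elements of $\Ext^1(S,T)$;
\item $\Hom^2(S,T)=0$ whenever $Q$ has a path of length at least two from $S$ to $T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:embed}
An unobstructed quiver $Q$ induces an exact, fully faithful functor $\Phi\colon\Rep_\kk(Q)\to\h$
which sends the simple representation at a vertex $S$ to $S$.
Its essential image is closed under subobjects.
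\end{lemma}

\begin{proof}
For a representation $M$, let $\Phi(M)$ be $\bigoplus_S M_S\otimes S$
with the differential $\delta_M=\sum_aM_a\otimes a$.
For $r\geq2$, each component of $m_r(\delta_M,\dots,\delta_M)$ lies in $\Hom(M_S,M_T)\otimes\Hom^2(S,T)$,
where $S$ is joined to $T$ by a path of length $r$.
So it vanishes.
As $Q$ is acyclic, $\Phi(M)$ is a twisted complex.
It is an iterated extension of simples and hence lies in $\h$.
Short exact sequences give triangles, so $\Phi$ is exact.

The complex of morphisms from $\Phi(M)$ to $\Phi(M')$ is zero in negative degrees
and is $\bigoplus_S\Hom(M_S,M'_S)$ in degree zero.
By strict unitality, an element $f$ of degree zero is closed if and only if $M'_af=fM_a$ for every arrow $a$.
Hence $\Phi$ is fully faithful.
In particular, every simple subobject of $\Phi(M)$ comes from a subrepresentation of $M$.
The last claim follows by induction on the length.
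\end{proof}

\begin{lemma}\label{lem:family}
If $\EG_0$ satisfies $2^\circ$, then every connected unobstructed quiver in a heart of $\EG_0$ is Dynkin.
\end{lemma}

\begin{proof}
Otherwise it has a Euclidean subquiver $Q$, which is again unobstructed.
Let $\partial$ be the defect of $Q$.
There are infinitely many simple regular representations $R$ whose dimension vector is the null root.
They satisfy $\partial(R)=0$, while their proper non-zero subrepresentations are preprojective
and have negative defect (see \cite[\S~3.6]{R}).
Put $Z(S)=-\partial(S)+\mathbf{i}$ for the vertices of $Q$, and $Z(S)=\mathbf{i}$ for the other simples.
By Lemma~\ref{lem:embed}, the objects $\Phi(R)$ are stable, pairwise non-isomorphic and of the same class.
\end{proof}

\begin{corollary}\label{cor:easy}
In Theorem~\ref{thm:main}, we have $3^\circ\Rightarrow1^\circ\Rightarrow2^\circ\Rightarrow4^\circ$.
\end{corollary}

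\begin{proof}
The first implication is Theorem~\ref{thm:Q}.
There are no non-zero morphisms between non-isomorphic stable objects of $\h$ in the same class.
So these objects $X$ define distinct torsion classes $\{M\in\h\mid\Hom(M,X)=0\}$,
which proves the second.
If $\dim\Ext^1(S,T)\geq2$, then $S\neq T$ by rigidity, and there is an unobstructed Kronecker quiver.
So the third follows from Lemma~\ref{lem:family}.
\end{proof}

\section{The Calabi-Yau dimension}\label{sec:CY}

In this section and the next, $\EG_0$ satisfies $4^\circ$.
For distinct simples $S,T$ of a heart in $\EG_0$,
let $d(S,T)\geq1$ be the degree in which $\Hom^\bullet(S,T)$ lives,
with $d(S,T)=\infty$ if this space is zero.

We will use the following remark repeatedly.
If $d(S,T)>1$, then the forward tilt at $T$ leaves $S$ unchanged, and $d(S,T[1])=d(S,T)-1$.
Likewise the backward tilt at $S$ leaves $T$ unchanged, and $d(S[-1],T)=d(S,T)-1$.
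To \emph{tilt $m$ times} forward at $T$ means to tilt at $T,T[1],\dots,T[m-1]$ in turn,
and similarly for backward tilts.

\begin{lemma}\label{lem:one}
For distinct simples $S,T$ of a heart in $\EG_0$, we have $\dim\Hom^\bullet(S,T)\leq1$.
\end{lemma}

\begin{proof}
If $d=d(S,T)$ is finite, tilt $d-1$ times forward at $T$ and apply $4^\circ$ to $S$ and $T[d-1]$.
\end{proof}

\begin{proposition}\label{pp:N}
One of the following holds simultaneously for all hearts in $\EG_0$.
\begin{enumerate}
\item Every simple is exceptional.
For adjacent simples $S,T$, exactly one of $d(S,T)$ and $d(T,S)$ is finite.
In this case we put $N=\infty$.
\item There is an integer $N\geq2$ such that every simple is $N$-spherical.
For adjacent simples $S,T$, we have $d(S,T)+d(T,S)=N$, and composition gives an isomorphism
\[
\Hom^\bullet(T,S)\otimes\Hom^\bullet(S,T)\cong\Hom^N(S,S).
\]
\end{enumerate}
\end{proposition}

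\begin{proof}
Let $S,T$ be simples of $\h$ with $d(S,T)$ finite.
We first prove the statement for this pair.
It is not affected by shifting $T$, so after tilting forward at $T$ we may assume $d(S,T)=1$.
Consider the non-split triangle
\[
T\to Z\to S\xrightarrow{\ \xi\ }T[1].
\]
By Proposition~\ref{pp:tilt}, $Z$ and $T[1]$ are simples of $\h^\sharp_T$,
and $Z$ and $S[-1]$ are simples of $\h^\flat_S$.
Both hearts are monochromatic, while $\Hom(T,Z)$ and $\Hom(Z,S)$ are non-zero.
Hence
\[
\Hom^i(T,Z)=0=\Hom^i(Z,S)\qquad\text{for }i\neq0.
\]
Apply $\Hom^\bullet(T,-)$ and $\Hom^\bullet(-,S)$ to the triangle.
We find that composition with $\xi$ gives isomorphisms
\[
\Hom^i(T,T)\xleftarrow{\ \cong\ }\Hom^{i-1}(T,S)\xrightarrow{\ \cong\ }\Hom^i(S,S)
\qquad\text{for }i\geq2.
\]
Recall that $S$ and $T$ are rigid bricks.
If $\Hom^\bullet(T,S)=0$, then both are exceptional.
Otherwise, by Lemma~\ref{lem:one}, both are $N$-spherical for $N=d(T,S)+1$,
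and both compositions are non-zero.

Since $G(\h)$ is connected and $n\geq2$, the value of $N$ is the same for all simples of $\h$.
Neighbouring hearts share a simple up to shift, so $N$ is constant on $\EG_0$.
\end{proof}

We read $N-1$ as $\infty$ when $N=\infty$.
Then $d(S,T)=1$ implies $d(T,S)=N-1$ in both cases.

\section{Tilting to a tree}\label{sec:tree}

In this section we also impose the following condition.
Its second part will be supplied by induction on $n$.

\begin{ass}\label{ass}
We have $N\neq2$.
For every $\h\in\EG_0$ and every proper subset $\Sigma$ of $\Sim\h$,
the component of $\h_\Sigma$ in the exchange graph of $\D_\Sigma$ is of finite type.
\end{ass}

\subsection{Straightening a simple}

\begin{lemma}\label{lem:straight}
Let $\h\in\EG_0$, $V\in\Sim\h$ and $\Sigma\subset\Sim\h-\{V\}$.
By tilting inside $\Sigma$, without changing $V$,
we can arrange that $d(V,S)\in\{1,\infty\}$ for all $S\in\Sigma$.
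\end{lemma}

\begin{proof}
Suppose that the largest finite value of $d(V,S)$ for $S\in\Sigma$ is $m\geq2$.
It suffices to remove this value without creating a larger one.
Put $\A=\h_\Sigma$.

As long as some $S\in\Sigma$ has $d(V,S)=m$, tilt forward at $S$.
This leaves $V$ unchanged.
The new members of $\Sigma$ are $S[1]$ and extensions of the old members,
so $\Hom^i(V,-)$ still vanishes on $\Sigma$ for $i>m$.

We claim that these tilts form a green sequence starting at $\A$.
Suppose that this is so up to some stage, and that $S$ is the next simple to be used.
By Lemma~\ref{lem:green}, $S$ lies in $\A$ or in $\A[1]$.
But $\Hom^m(V,S)\neq0$, whereas
\[
\Hom^m(V,X[1])=\Hom^{m+1}(V,X)=0\qquad\text{for all }X\in\A.
\]
So $S\in\A$, which proves the claim.
By Assumption~\ref{ass} and Lemma~\ref{lem:green}, the process stops.
At that point every finite $d(V,S)$ with $S\in\Sigma$ is less than $m$.
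\end{proof}

\subsection{Cycles}
Let $X'$ be an extension of two objects $X$ and $S$, in either order.
If $Y$ is orthogonal to $S$, then
\begin{equation}\label{eq:absorb}
\Hom^\bullet(Y,X')\cong\Hom^\bullet(Y,X),\qquad\Hom^\bullet(X',Y)\cong\Hom^\bullet(X,Y).
\end{equation}
The same holds with the roles of $X$ and $S$ exchanged.

\begin{lemma}\label{lem:cycle}
For $\h\in\EG_0$, the graph $G(\h)$ has no chordless cycle $V,P_0,\dots,P_r$, $r\geq1$, with
\[
d(V,P_0)=d(V,P_r)=1.
\]
\end{lemma}

\begin{proof}
Call such a cycle \emph{bad}, and choose one with $r$ minimal among all hearts in $\EG_0$.

\emph{Step 1: $r\geq2$.}
Suppose that $r=1$.
By symmetry we may assume $d:=d(P_0,P_1)\leq d(P_1,P_0)$.
Then $d$ is finite, and $d\leq N/2$ if $N$ is finite.
As $N\neq2$, it follows that
\[
d<N-1=d(P_0,V).
\]
Tilt $d$ times backward at $P_0$.
This leaves $V$ unchanged, and the last tilt replaces $P_1$ by a simple $P'$ in a triangle
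\[
P_1\to P'\to P_0[1-d]\to P_1[1].
\]
The spaces $\Hom^\bullet(V,P_1)$ and $\Hom^\bullet(V,P_0[1-d])$ are one-dimensional,
in degrees $1$ and $d$ respectively.
The connecting map vanishes because its target $\Hom^{d+1}(V,P_1)$ is zero.
So $\dim\Hom^\bullet(V,P')=2$, contradicting Lemma~\ref{lem:one}.

From now on $r\geq2$.
Thus $P_0$ is orthogonal to $P_2,\dots,P_r$,
and $P_1$ is orthogonal to $V$ and to $P_3,\dots,P_r$.

\emph{Step 2: $d(P_0,P_1)=d(P_2,P_1)$ and $d(P_1,P_0)=d(P_1,P_2)$.}
Suppose that $d(P_i,P_1)<d(P_j,P_1)$, where $\{i,j\}=\{0,2\}$.
Tilt $d(P_i,P_1)$ times forward at $P_1$.
Then $P_i$ is replaced by an extension $P_i'$ of $P_i$ and a shift of $P_1$.
The vertices of the cycle other than $P_1$ and $P_i$ are unchanged.
By \eqref{eq:absorb}, $P_i'$ is adjacent to $P_j$,
and it has the same graded morphisms as $P_i$ to and from $V,P_3,\dots,P_r$.
So omitting $P_1$ leaves a shorter bad cycle, which is impossible.
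The second equality follows in the same way from backward tilts.

\emph{Step 3: we may assume $d(P_0,P_1)=1$.}
If $d=d(P_0,P_1)$ is finite, tilt $d-1$ times forward at $P_1$.
By Step~2, this changes no other vertex of the cycle.

Otherwise $N=\infty$, and by Step~2 we have $\Hom^\bullet(P_i,P_1)=0$ for $i=0,2$.
After backward tilts at $P_1$, which change no other vertex of the cycle,
we may assume $d(P_1,P_0)=d(P_1,P_2)=1$.
One more backward tilt at $P_1$ replaces $P_0$ and $P_2$ by the non-split extensions
\[
0\to P_i\to P_i'\to P_1\to0,\qquad i=0,2.
\]
Let $\{i,j\}=\{0,2\}$.
Since $P_1$ is exceptional, $\Hom^\bullet(P_1,P_j')=0$.
Also $\Hom^\bullet(P_i,P_j')=0$, and hence $\Hom^\bullet(P_i',P_j')=0$.
Moreover $\Hom^\bullet(P_i',P_1)\cong\Hom^\bullet(P_1,P_1)=\kk$, so that $d(P_i',P_1[-1])=1$.
Together with \eqref{eq:absorb}, this shows that replacing $P_0,P_1,P_2$ by $P_0',P_1[-1],P_2'$
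gives a bad cycle of the same length with the required property.

\emph{Step 4.}
Tilt backward at $P_0$.
This leaves $V$ unchanged, because $d(P_0,V)=N-1\neq1$.
It also leaves $P_2,\dots,P_r$ unchanged,
and it replaces $P_1$ by an extension $P'$ of $P_0$ and $P_1$.
By \eqref{eq:absorb}, $d(V,P')=1$,
and $P'$ has the same graded morphisms as $P_1$ to and from $P_2,\dots,P_r$.
So $V,P',P_2,\dots,P_r$ is a shorter bad cycle, which is a contradiction.
\end{proof}

\subsection{Trees}

\begin{proposition}\label{pp:tree}
There is a heart $\h\in\EG_0$ such that $G(\h)$ is a tree
and has an orientation $Q$ with $d(S,T)=1$ for every arrow $S\to T$.
\end{proposition}

\begin{proof}
We prove the following by induction on $\#\Sigma$.
\begin{quote}
Let $V\notin\Sigma$ and suppose that $\Sigma\cup\{V\}$ spans a connected subgraph of $G(\h)$.
By tilting inside $\Sigma$, without changing $V$, we can turn this subgraph into a tree
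with $d(S,T)=1$ for every edge $S\to T$ directed away from $V$.
\end{quote}
The proposition is the case $\Sigma=\Sim\h-\{V\}$.

There is nothing to prove if $\Sigma$ is empty.
Otherwise apply Lemma~\ref{lem:straight}.
The subgraph on $\Sigma\cup\{V\}$ is still connected, since it generates the same category.

We first arrange that $d(V,S)=1$ for \emph{every} neighbour $S\in\Sigma$ of $V$.
If $N$ is finite, this already holds by Proposition~\ref{pp:N}.
If $N=\infty$, there may be neighbours with $d(V,S)=\infty$, and we proceed as follows.
The vertex $V$ is adjacent to each connected component of $\Sigma$.
By Lemma~\ref{lem:source} below, we may choose $V$ at the outset so that
$\Hom^\bullet(\D_\Sigma,V)=0$, and choose it likewise at each later stage.
To keep the two cases apart, we finish the present induction for finite $N$ only,
and treat $N=\infty$ after that lemma.

So let $N$ be finite, and let $\Sigma_1,\dots,\Sigma_l$ be the connected components of $\Sigma$.
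Each $\Sigma_j$ contains a neighbour $V_j$ of $V$.
It contains only one: a shortest path in $\Sigma_j$ between two distinct neighbours would form,
together with $V$, a cycle excluded by Lemma~\ref{lem:cycle}.
Now apply the inductive hypothesis to $V_j$ and $\Sigma_j-\{V_j\}$, for each $j$ in turn.
The category generated by $\Sigma_j-\{V_j\}$ is orthogonal to $V$ and to the other $\Sigma_i$.
So these tilts change neither $V$ nor the other components,
and $V_j$ remains the only neighbour of $V$ in $\Sigma_j$.
The result is a tree of the required form.
This proves the proposition for finite $N$.
\end{proof}

It remains to treat $N=\infty$.
Here we direct an edge as $S\to T$ when $d(S,T)$ is finite.

\begin{lemma}\label{lem:source}
If $N=\infty$, then $G(\h)$ has no directed cycle, for any $\h\in\EG_0$.
In particular, every non-empty set of simples contains a source.
\end{lemma}

\begin{proof}
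Choose a shortest directed cycle among all hearts.
It is chordless, and it has length at least three by Proposition~\ref{pp:N}.
Let $X\to S\to Y$ be consecutive vertices, and tilt $d(X,S)$ times forward at $S$.
The only other vertex of the cycle which changes is $X$.
It becomes an extension $X'$ of $X$ and a shift of $S$.
Since $\Hom^\bullet(X,Y)=0$, we have $\Hom^\bullet(X',Y)\neq0$.
If $W$ is the predecessor of $X$, then $\Hom^\bullet(W,S)=0$, and so $\Hom^\bullet(W,X')\neq0$.
Omitting $S$ therefore gives a shorter directed cycle, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:tree} for $N=\infty$]
A source of $\Sigma_j$ need not be the vertex $V_j$ at which $\Sigma_j$ is attached.
We therefore prove a version of the inductive statement in which $V$ is arbitrary
and the degrees are ignored.
\begin{quote}
Let $V\notin\Sigma$ and suppose that $\Sigma\cup\{V\}$ spans a connected subgraph.
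By tilting inside $\Sigma$, we can turn this subgraph into a tree.
\end{quote}
Now $V$ may change, but only by extensions with objects of $\D_\Sigma$.

First we make $V$ a source of $\Sigma\cup\{V\}$.
Put $\A=\h_\Sigma$.
By Lemma~\ref{lem:green} there is a green sequence which cannot be prolonged.
All simples of its last heart lie in $\A[1]$, so that heart is $\A[1]$.
Dually, backward tilts at objects of $\A$ lead to $\A[-1]$.
Suppose that $\Hom^\bullet(\A,V)\neq0$, and let $m\geq1$ be the largest degree in which it is non-zero.
Tilt backward from $\A$ to $\A[-1]$ in this way, and let $V'$ replace $V$.
We claim that $\Hom^\bullet(\D_\Sigma,V')=0$ after finitely many such rounds.

By Lemma~\ref{lem:source}, the set $\Sigma$ can be ordered as an exceptional collection.
So there is a triangle
\[
C\to V\to V_0\to C[1]
\qquad\text{with}\quad C\in\D_\Sigma,\quad\Hom^\bullet(\D_\Sigma,V_0)=0.
\]
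Each later version $V'$ of $V$ fits into a triangle $C'\to V'\to V_0\to C'[1]$
with the same $V_0$ and with $C'\in\D_\Sigma$.
Suppose that $k$ rounds have been made, so that the heart of $\D_\Sigma$ is $\A'=\A[-k]$.
Since $V'$ is simple, we have for $X\in\A'$
\[
\Hom^i(X,C')=\Hom^i(X,V')=0\qquad\text{for }i\leq0.
\]
The spaces $\Hom^\bullet(V_0,S)$, $S\in\Sim\A$, are finite-dimensional.
So for large $k$ we have $\Hom^i(V_0,X)=0$ for all $X\in\A'$ and $i\leq1$.
As $\Hom^i(V',X)=0$ for $i\leq0$, the triangle gives
\[
\Hom^i(C',X)=0\qquad\text{for }i\leq0.
\]
The first vanishing says that $C'$ has cohomology, with respect to $\A'$, only in positive degrees.
The second says that it has cohomology only in negative degrees.
So $C'=0$ and $V'=V_0$, as claimed.

Thus we may assume $\Hom^\bullet(\D_\Sigma,V)=0$.
After applying Lemma~\ref{lem:straight}, we have $d(V,S)=1$ for every neighbour $S\in\Sigma$ of $V$.
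As before, Lemma~\ref{lem:cycle} shows that each connected component $\Sigma_j$ of $\Sigma$
contains exactly one neighbour $V_j$ of $V$.
Apply the inductive hypothesis to $V_j$ and $\Sigma_j-\{V_j\}$.
This changes $V_j$ only by extensions with objects orthogonal to $V$.
By \eqref{eq:absorb}, the new $V_j$ is still the only neighbour of $V$ in $\Sigma_j$.
So we obtain a tree, and the inductive statement is proved.

We now have a heart whose graph is a tree, and it remains to adjust the degrees.
Let $S\to T$ be an edge with $d(S,T)\geq2$.
Deleting it splits the tree into two parts; let $\Sigma$ be the part containing $T$, and put $\A=\h_\Sigma$.
Then $\Ext^1(Y,\A)=0$ for every simple $Y\notin\Sigma$.
So a green sequence from $\A$ to $\A[1]$ shifts the simples in $\Sigma$ by one
and leaves all the others unchanged.
This lowers $d(S,T)$ by one and preserves the degrees of the other edges.
Repeating this, we make all degrees equal to one.
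\end{proof}

\section{The classification}\label{sec:class}

\subsection{Formality}
The degree count in the next proof is a familiar one; compare \cite{ST} and \cite{HK}.

\begin{proposition}\label{pp:formal}
Suppose that $\EG_0$ satisfies $4^\circ$.
Let $\h\in\EG_0$ be such that $G(\h)$ is a Dynkin diagram,
with an orientation $Q$ in which $d(S,T)=1$ for every arrow $S\to T$.
Then there is a triangle equivalence from $\D$ to $\D(Q)$ if $N=\infty$, and to $\D(\Gamma_NQ)$ otherwise,
which takes $\h$ to the canonical heart.
\end{proposition}

\begin{proof}
We show that the graded algebra $B=B(\h)$ depends only on $Q$ and $N$,
and that every minimal $A_\infty$-structure on it is formal.
By \S~\ref{sec:dynkin}, the same description applies to the canonical heart.
The proposition then follows from \S~\ref{sec:tw}.

Let $N=\infty$.
Then $B$ is spanned by the identities and the arrows of $Q$.
A path of length at least two in $Q$ joins orthogonal simples,
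so every $m_r$ with $r\geq2$ vanishes on arrows.

Let $N$ be finite.
By Lemma~\ref{lem:one} and Proposition~\ref{pp:N}, $B$ has a basis consisting of
\begin{itemize}
\item the identity $e_S$ and an element $c_S$ of degree $N$, for each vertex $S$;
\item an element $a\colon S\to T$ of degree $1$ and an element $a^*\colon T\to S$ of degree $N-1$,
for each arrow $S\to T$.
\end{itemize}
The products $a^*a$ and $aa^*$ are non-zero multiples of $c_S$ and $c_T$.
All other products of non-identity basis elements vanish,
either for degree reasons or because they join orthogonal simples.
Fix $c_V$ at one vertex $V$ and move outwards along the tree.
At each edge, rescale $a^*$ so that the product at the inner end is the chosen element $c$ there,
and define $c$ at the outer end to be the other product.
Then $a^*a=c_S$ and $aa^*=c_T$ for all arrows.
So $B$ is the zigzag algebra of $Q$ with this grading.

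If $N=2$, we use the theorem of Liu and Wang \cite{LW}:
the zigzag algebra of a Dynkin diagram, graded by path length,
is intrinsically formal unless the characteristic is bad for that diagram.
The bad primes are among $2$, $3$ and $5$.

Let $N\geq3$.
Give $e_S$, $a$, $a^*$, $c_S$ the lengths $\ell=0,1,1,2$ respectively.
Since $Q$ is a tree, there is a real function $h$ on its vertices
with $h(T)-h(S)=1-N/2$ for every arrow $S\to T$.
Then every basis element $b\colon S\to T$ satisfies
\[
\deg b=\tfrac N2\,\ell(b)+h(T)-h(S).
\]
Suppose that $b$ occurs in $m_r(b_1,\dots,b_r)$, where $r\geq3$ and the $b_i$ are basis elements.
None of the $b_i$ is an identity, and $m_r$ has degree $2-r$.
Hence
\[
r-2=\tfrac N2\Big(\sum_i\ell(b_i)-\ell(b)\Big)\geq\tfrac N2\,(r-2),
\]
which is impossible.
So $m_r=0$ for all $r\geq3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:easy}, it remains to deduce $3^\circ$ in two cases:
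when $2^\circ$ holds and $N=2$, and when $4^\circ$ holds and $N\neq2$.

Suppose that $2^\circ$ holds and $N=2$.
Take any $\h\in\EG_0$.
Then $d(S,T)=d(T,S)=1$ for adjacent simples, so $\Hom^2(S,T)=0$ for all $S\neq T$.
Hence any acyclic orientation $Q$ of $G(\h)$ is unobstructed.
It is Dynkin by Lemma~\ref{lem:family}, and Proposition~\ref{pp:formal} gives $3^\circ$.

Suppose now that $4^\circ$ holds and $N\neq2$.
We use induction on $n$, and first check Assumption~\ref{ass}.
Let $\Sigma$ be a proper subset of $\Sim\h$.
The category $\D_\Sigma$, and each heart in the component of $\h_\Sigma$,
is a product over the connected components of $\Sigma$.
So we may suppose that $\Sigma$ is connected.
If it has one element, then these hearts are semisimple with one simple, and have two torsion pairs.
Otherwise \S~\ref{sec:sub} and the inductive hypothesis show that the component of $\h_\Sigma$
satisfies $3^\circ$, and hence $1^\circ$.

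Now take $\h$ and the tree $Q$ from Proposition~\ref{pp:tree}.
By Proposition~\ref{pp:formal}, we only need to show that $Q$ is Dynkin.
It is unobstructed, since a path of length at least two joins orthogonal simples.
Every proper connected full subquiver of $Q$ is Dynkin,
by Assumption~\ref{ass}, Corollary~\ref{cor:easy} and Lemma~\ref{lem:family}.
So if $Q$ is not Dynkin, it is Euclidean of type $\widetilde D$ or $\widetilde E$.

In that case, let $E$ be an extending vertex, $U$ its unique neighbour,
and $\Sigma=\Sim\h-\{E\}$.
The highest root of the Dynkin quiver on $\Sigma$ has coefficient $2$ at $U$.
By Gabriel's theorem and Lemma~\ref{lem:embed},
$\A=\h_\Sigma$ contains a brick $M$ in which $U$ occurs twice as a composition factor.

Suppose that the arrow is $E\to U$.
Among the simples of $\A$, only $U$ is adjacent to $E$, and $\Hom^\bullet(E,U)=\kk[-1]$.
Therefore $\dim\Ext^1(E,M)=2$.
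On the other hand $d(U,E)=N-1\neq1$, so $\Ext^1(X,E)=0$ for all $X\in\A$.
Thus backward tilts at objects of $\A$ leave $E$ unchanged.
By the dual of Lemma~\ref{lem:green}, some sequence of such tilts makes $M$ simple.
This contradicts $4^\circ$.
If the arrow is $U\to E$, then $\dim\Ext^1(M,E)=2$, and forward tilts give the same contradiction.
Hence $Q$ is Dynkin. \qed

\section{Consequences and examples}\label{sec:app}

Combined with \cite{QW}, the theorem shows that finiteness of the moduli of stable objects
determines the topology of the space of stability conditions.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, exactly one of the following holds.
\begin{enumerate}
\item Some stability condition with heart in $\EG_0$ has infinitely many stable objects
of one class in its heart.
\item The stability conditions with heart in $\EG_0$ form a contractible component of $\Stab(\D)$,
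and $\EG_0$ is of finite type.
If the simples are not exceptional, then $\D$ is Calabi-Yau
and their spherical twists generate an Artin braid group of type ADE.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorems~A and~B]{QW}, components of finite type are contractible,
and the braid group of a Dynkin quiver $Q$ acts faithfully on $\D(\Gamma_NQ)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

We also recover the following theorem of Fomin and Zelevinsky,
without any case analysis of how a vertex can be attached to a Dynkin diagram.

\begin{corollary}[\cite{FZ}]
Let $Q$ be a connected quiver without loops or $2$-cycles.
If no quiver in its mutation class has multiple arrows,
then $Q$ is mutation equivalent to a Dynkin quiver.
\end{corollary}

\begin{proof}
We may assume that $Q$ has at least two vertices.
Over $\mathbb{C}$, it has a non-degenerate potential \cite{DWZ}.
Let $\D$ be the finite-dimensional derived category of the completed Ginzburg algebra.
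By \cite{KY}, simple tilts of the canonical heart correspond to mutations.
So the principal component is non-degenerate, its simples are $3$-spherical,
and the $\Ext^1$-quivers of its hearts form the mutation class of $Q$.
Thus $4^\circ$ holds, and by $3^\circ$ one of these quivers is Dynkin.
\end{proof}

\begin{example}\label{ex:discrete}
Let $\Lambda$ be the path algebra of the quiver $1\rightleftarrows2$,
modulo one of the two paths of length two.
It is derived-discrete of global dimension two,
so its space of stability conditions is of finite type \cite{QW}.
Its canonical heart is finite, rigid and monochromatic.
However, one simple is exceptional and the other is $2$-spherical,
so $\D^b(\Lambda)$ is not among the categories in $3^\circ$.
Hence non-degeneracy is needed, and it is not enough to impose it on a single heart.
\end{example}

\begin{example}
Let $Q$ be a tree which is not Dynkin.
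In $\D(\Gamma_2Q)$, every simple tilt is the image of the heart under a spherical twist or its inverse.
So the principal component is non-degenerate and satisfies $4^\circ$.
It does not satisfy $2^\circ$, by Lemma~\ref{lem:family}.
Hence $2$-spherical simples must be excluded in the last part of Theorem~\ref{thm:main}.
\end{example}

\end{document}
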